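\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\smin}{\smallsetminus}
\newcommand{\ph}{\varphi}

\title[Spanning trees and partial fractions]{The spanning tree cohomology of links via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin, Ozsv\'ath and Szab\'o attached to a link projection a cochain
complex generated by the spanning trees of its black graph. D.~Kriz and
I.~Kriz proved that its cohomology is a link invariant. We give a short
proof of their theorem, by representing the trees as rational functions
so that the differential becomes restriction of functions. We also show
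that when the determinant of the link is non-zero, the invariant can be
computed over a field of rational functions in one variable.
\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{os} related the Khovanov homology \cite{kh}
of a link to the Heegaard Floer homology of its branched double cover by
a spectral sequence. In a version with twisted coefficients, due to
Baldwin, Ozsv\'ath and Szab\'o \cite{bos}, the $E_2$-term is an explicit
complex on the spanning trees of the black graph. Its cohomology is called
BOS cohomology. A spanning tree complex of similar origin computes knot
Floer homology \cite{bl}.

D.~Kriz and I.~Kriz \cite{kk} proved that BOS cohomology is an invariant
of oriented links, and theirs is the only proof we know of. For the
second Reidemeister move, it compares a perturbed differential with that
of an auxiliary projection. For the third, it inserts a braid with six
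crossings, runs a spectral sequence on thirty-three classes of trees,
and checks a determinant by computer. Roberts \cite{rob} defined an
analogous complex with additive weights, for which Jaeger \cite{jae}
found a short invariance proof. That theory is a different one, however.
For knots it is reduced Khovanov homology \cite{jae}, which has rank $5$
for $8_{19}$, whereas the BOS cohomology of $8_{19}$ has rank $3$
\cite{kk}.

The purpose of this paper is to give a simple proof of the theorem of
\cite{kk}. We attach a variable to each vertex of the black graph and a
hypersurface to each edge. The edges come in two heights. We consider
rational functions with simple poles along the hypersurfaces of height
$0$, and restrict them to the hypersurfaces of height $1$. With a suitable
condition at infinity, these functions have a basis indexed by spanning
trees, and \emph{the BOS differential is the matrix of restriction}. Its
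square vanishes because restrictions commute. Both forms of the second
Reidemeister move express the fact that a function vanishing on a
hypersurface is divisible by its equation. The third move reduces to the
second by a partial fraction expansion with two terms.

Two ingredients are adapted from earlier work. Our basis is a trigonometric,
characteristic $2$ analogue of the differential forms attached to forests by
Felder, Rim\'anyi and Varchenko \cite{frv}, and the induction on residues in
Lemma \ref{lres} follows Levin and Varchenko \cite{lv}. Those papers concern
elliptic arrangements. Reducing the third move to the second by resolving
one crossing is an idea of Kauffman \cite{kau}, used for complexes by
Bar-Natan \cite{bn}. Apart from Reidemeister's theorem, the proof
assumes no result from the literature.

Section \ref{sprel} contains the definitions and the statement. In Section
\ref{sres} we rewrite the complex in terms of functions. The Reidemeister
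moves are treated in Sections \ref{sr2} and \ref{sr3}. Section \ref{scomp},
which is not needed for the theorem, addresses a question from \cite{kk}
about special weights.

\section{Preliminaries and the main theorem}\label{sprel}

We first recall the complex from \cite{kk}. Let $\md\subset S^2$ be a generic
projection of an oriented link $L$. Assume that $\md$ is connected, or
equivalently that all its faces are simply connected. Color the faces
black and white in checkerboard fashion. The \emph{black graph}
$B(\md)=(V,E)$ has a vertex for each black face and an edge through each
crossing. Its faces correspond to the white faces of $\md$.

An edge $e$ has \emph{height} $h(e)=0$ if turning it $45^\circ$
counter-clockwise aligns it with the upper strand, and $h(e)=1$ otherwise.
Write $E=E_0\amalg E_1$ accordingly. A crossing is \emph{positive} if a
clockwise quarter turn takes the direction of the lower strand to that of
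the upper strand. Let $n_-$ be the number of negative crossings. We regard
spanning trees as sets of edges, and write $+$ and $-$ for adding and
removing an edge. The height of a spanning tree $T$ is
$h(T)=|T\cap E_1|+|E_0\smin T|$, and its degree is $(h(T)-n_-)/2$.
Since $|T|=|V|-1$, the degree equals
\begin{equation}\label{edeg}
|T\cap E_1|+s(\md),\qquad s(\md)=\tfrac12\bigl(|E_0|-|V|+1-n_-\bigr).
\end{equation}

Let $F$ be a field of characteristic $2$. Choose $z_v\in F$ for each vertex
$v$ and $u_w\in F$ for each face $w$ of $B(\md)$, so that
$\prod z_v=\prod u_w=1$ and
\begin{equation}\label{ec}
\parbox{4in}{after one vertex and one face are left out, the remaining
$z_v$ and $u_w$ are algebraically independent over $\F_2$.}\tag{C}
\end{equation}
For $U\subset V$ put $z(U)=\prod_{v\in U}z_v$. An oriented circuit $c$ can be
written as $\sum n_w\partial w$, with the faces oriented by $S^2$, and we put
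$a(c)=\prod u_w^{n_w}$. For an oriented edge $e$ of a spanning tree $T$, put
$\beta_e(T)=z(U)$, where $U$ is the component of $T-e$ containing the head
of $e$. Finally, let
\[
\ph(\xi,t)=\frac1{1+\xi}+\frac1{1+t}=\frac{\xi+t}{(1+\xi)(1+t)}.
\]

The BOS complex $C(\md)$ is the graded $F$-vector space on the spanning trees,
with
\begin{equation}\label{epsi}
\Psi(T)=\sum_{T'=T-e+f}\ph\bigl(a(c),\beta_e(T)\bigr)\,T'.
\end{equation}
The sum is over the spanning trees $T'$ obtained by exchanging an edge $e$
of height $0$ for an edge $f$ of height $1$, and $c$ is the circuit of $T+f$,
oriented along $e$. In \cite{kk}, $e$ points away from a base vertex. Its
orientation is immaterial, since $\ph(\xi^{-1},t^{-1})=\ph(\xi,t)$.

\begin{theorem}[Kriz and Kriz \cite{kk}]\label{tmain}
We have $\Psi^2=0$, and for every $i$ the number $\dim_FH^i(C(\md))$ depends
only on the oriented link $L$. In particular, it does not depend on the
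connected projection $\md$, on the coloring, or on the choice of $F$, $u_w$,
$z_v$ subject to \eqref{ec}. For a knot it does not depend on the
orientation, and for a split link it is zero.
\end{theorem}

It is convenient to forget the embedding of the graph. A \emph{weighted graph}
$G$ is a finite graph with heights on its edges, with weights
$z_v\in F^\times$ on its vertices whose product is $1$, and with weights
$a_e\in F^\times$ on its oriented edges. Reversing $e$ inverts $a_e$. We allow
loops, multiple edges and disconnected graphs. Let $a(c)$ be the product of
the edge weights along an oriented circuit $c$.

We call $G$ \emph{admissible} if $a(c)\ne1$ for all circuits $c$ and
$z(U)\neq1$ for all $\emptyset\ne U\subsetneq V$. In this case \eqref{epsi}
defines an operator $\Psi$ on the vector space $C(G)$ generated by the
spanning trees. We grade $C(G)$ by $|T\cap E_1|$. If $G$ is disconnected,
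then $C(G)=0$.

We call $G$ \emph{generic} if its edge weights (one for each edge) and all but
one of its vertex weights are algebraically independent over $\F_2$. This
implies admissibility. Anticipating $\Psi^2=0$ (Proposition \ref{pmodel}), put
\[
b^j(G)=\dim_FH^j(C(G))\quad\text{for generic weights.}
\]
Field extensions preserve ranks, so $b^j(G)$ depends only on the graph and
its heights. For the same reason, all choices satisfying \eqref{ec} give the
same ranks for $C(\md)$. One such choice comes from generic weights on $B(\md)$
by setting $u_w=a(\partial w)$, since the boundaries of all faces but one are
linearly independent over $\Z$. Hence
\begin{equation}\label{eb}
\dim_FH^i(C(\md))=b^{\,i-s(\md)}(B(\md)).
\end{equation}

We will use the following form of the mirror duality observed in \cite{kk}.

\begin{lemma}\label{lmirror}
Let $\overline G$ be obtained from an admissible graph $G$ by switching all
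heights and inverting all edge weights. The matrices of $\Psi$ for $G$ and
$\overline G$ are transposes of each other. In particular,
$b^j(\overline G)=b^{|V|-1-j}(G)$.
\end{lemma}

\begin{proof}
Given $T'=T-e+f$, orient $e$ and $f$ into the same component of $T\cap T'$.
Then $\beta_e(T)=\beta_f(T')$, and $e$ and $f$ induce opposite orientations of
the circuit of $T+f$.
\end{proof}

\section{The residue lemma}\label{sres}

Let $G$ be admissible. Take a variable $x_v$ for each vertex, and for an edge
$e$ oriented from $u$ to $v$ put
\[
\xi_e=a_e\,x_v/x_u .
\]
For $S\subset E$, let $X_S$ be the locus where $\xi_f=1$ for all $f\in S$.
Its coordinate ring is
\[
R_S=F[x_v^{\pm1}:v\in V]\,/\,(1+\xi_f:f\in S).
\]
The product of the $\xi_e$ along a circuit $c$ is $a(c)\ne1$, so $X_S$ is empty
unless $S$ is a forest. For a forest $S$, the ring $R_S$ is a Laurent
polynomial ring with one variable for each component of $(V,S)$, and
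\begin{equation}\label{enz}
1+\xi_e\neq0\ \text{ in }R_S\qquad\text{for all }e\notin S.
\end{equation}
Indeed, either $e$ joins two components and $\xi_e$ is not constant, or $e$
closes a circuit $c$ and $\xi_e=a(c)$.

Let $\omega$ be a rational function on $X_S$, and let $U\subset V$ be a union
of components of $(V,S)$. Replace $x_v$ by $\lambda x_v$ for all $v\in U$. We
say that $\omega$ \emph{has multipliers $z$} if, for every such $U$, the
resulting rational function of $\lambda$ is finite at $0$ and at $\infty$, and
\begin{equation}\label{emult}
\omega|_{\lambda=0}=z(U)\,\omega|_{\lambda=\infty}.
\end{equation}
When functions are multiplied, so are their multipliers. The basic example is
$\ph(\xi_e,t)$, for $e\notin S$ and $t\in F\smin\{0,1\}$. Since
$\ph(0,t)=t\,\ph(\infty,t)\ne0$, it has multiplier $t$ at the head of $e$,
$t^{-1}$ at the tail, and $1$ elsewhere. We denote this system by
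$t^{\partial e}$; for a loop it is trivial. If the function $\ph(\xi_e,t)$ is
non-zero, its reciprocal has multipliers $t^{-\partial e}$.

For disjoint sets $P,S\subset E$ with $S$ a forest, define
\[
\Omega(P,S)=\Bigl\{\omega=\frac{N}{\prod_{e\in P}(1+\xi_e)}\ :\
N\in R_S,\ \omega\text{ has multipliers }z\Bigr\}.
\]
If $S$ is not a forest, put $\Omega(P,S)=0$. For $f\notin P\cup S$ and $e\in P$
we have the \emph{restriction} and the \emph{residue}
\begin{align*}
\rho_f&:\Omega(P,S)\to\Omega(P,S+f),&
\rho_f\omega&=\omega|_{\xi_f=1},\\
r_e&:\Omega(P,S)\to\Omega(P-e,S+e),&
r_e\omega&=\bigl((1+\xi_e)\omega\bigr)|_{\xi_e=1}.
\end{align*}
The formulas make sense by \eqref{enz}. Each map simply restricts the
numerator $N$, so they all commute.

To see that these maps preserve the multipliers, let $U$ be a union of
components of the larger forest. After the substitution, the denominator has
the form $Q\cdot(m\lambda^{-p}+\dots+m'\lambda^{q})$. Here $Q$ collects the
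factors of the edges with both ends or neither end in $U$, and $m,m'$ are
units of $R_S$. The condition for $U$ says that $N$ has the form
$N_{-p}\lambda^{-p}+\dots+N_q\lambda^q$ with $N_{-p}/m=z(U)N_q/m'$. This does
not involve $Q$, and it persists when $N$ is restricted.

\begin{lemma}[The residue lemma]\label{lres}
The functions
\[
\omega_T=\prod_{e\in T\smin S}\ph\bigl(\xi_e,\beta_e(T)\bigr),
\]
where $T$ runs over the spanning trees with $S\subset T\subset S\cup P$, form a
basis of $\Omega(P,S)$. The coefficient of $\omega_T$ in $\omega$ is the
iterated residue $r_T\omega=\bigl(\prod_{e\in T\smin S}r_e\bigr)\omega$.
\end{lemma}

\begin{proof}
We have $\prod_{e\in T}\beta_e(T)^{\partial e}=z$: orienting the edges of $T$
away from a vertex $v$, we find the value $z(V\smin\{v\})^{-1}=z_v$ at $v$. The
factors with $e\in S$ contribute nothing to a union of components of $(V,S)$.
Thus $\omega_T\in\Omega(P,S)$.

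The function $(1+\xi)\ph(\xi,t)$ equals $1$ at $\xi=1$, so $r_T\omega_T=1$. If
$T'\neq T$, then $r_{T'}\omega_T=0$, because $\omega_T$ has no pole along an
edge of $T'\smin T$. A Laurent polynomial which is finite at $0$ and $\infty$
in each variable is constant. This applies to every $r_T\omega$, since all
$\xi_e$ are constant on $X_T$.

It remains to show that $\omega=0$ if all $r_T\omega$ vanish. We use induction
on $|P|$. If $P$ is empty, then $\omega$ is constant. Either $S$ is a spanning
tree and $\omega=r_S\omega=0$, or $(V,S)$ has a component $U\neq V$, and
$\omega=z(U)\omega$ forces $\omega=0$. Now let $e\in P$. By induction
$r_e\omega=0$, so $1+\xi_e$ divides $N$. Hence $\omega\in\Omega(P-e,S)$, and
$\omega=0$ by induction again.
\end{proof}

\begin{proposition}\label{pmodel}
Sending $T$ to $\omega_T\in\Omega(E_0,T\cap E_1)$ gives identifications
\[
C^j(G)=\bigoplus_{S\subset E_1,\ |S|=j}\Omega(E_0,S),\qquad
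\Psi|_{\Omega(E_0,S)}=\sum_{f\in E_1\smin S}\rho_f .
\]
Consequently $\Psi^2=0$.
\end{proposition}

\begin{proof}
The first identification is Lemma \ref{lres}. Let $T\cap E_1=S$ and
$T'\cap E_1=S+f$. The coefficient $r_{T'}\rho_f\omega_T$ vanishes unless every
edge of $T'$ of height $0$ lies in $T$, that is, unless $T'=T-e+f$ with
$e\in E_0$. In that case the residues turn every factor of $\omega_T$ into $1$,
except for $\ph(\xi_e,\beta_e(T))$. This factor is evaluated on $X_{T'}$, where
$\xi_e=a(c)$, and we obtain \eqref{epsi}. Finally, $\Psi^2=0$ because
restrictions commute and the characteristic is $2$.
\end{proof}

From now on, the elements of $C(G)$ are functions. If $g$ is not a loop, we
make the contraction $G/g$ a weighted graph by multiplying the weights of the
two ends of $g$, and using $\xi_g=1$ to eliminate one of their variables from
the functions $\xi_e$. This multiplies each $a_e$ by a power of $a_g$, and it
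preserves admissibility and genericity. We have
\[
C(G/g)=\bigoplus_{S\subset E_1-g}\Omega(E_0-g,S+g).
\]
In accordance with this formula, we put $C(G/g)=0$ when $g$ is a loop.

Write $C[-1]^j=C^{j-1}$. For an edge $f$ of height $1$, Proposition
\ref{pmodel} exhibits $C(G)$ as the cone of the chain map
$\rho_f:C(G-f)\to C(G/f)$, with underlying graded space
\begin{equation}\label{econe}
C(G)=C(G-f)\oplus C(G/f)[-1].
\end{equation}
For an edge $e$ of height $0$, the sequence of complexes
\begin{equation}\label{edel}
0\longrightarrow C(G-e)\longrightarrow C(G)\xrightarrow{\ r_e\ }C(G/e)
\longrightarrow0
\end{equation}
is exact, since $r_e$ kills the $\omega_T$ with $e\notin T$ and maps the others
to the basis of $C(G/e)$.

\section{Reidemeister 1 and 2}\label{sr2}

Adding a kink to $\md$ adds a pendant edge or a loop to the black graph. A
pendant edge lies in every spanning tree and a loop lies in none, so
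contracting the former or deleting the latter leaves the matrix \eqref{epsi}
unchanged. As for the degrees, the corner of the small face of the kink lies
between an incoming and an outgoing strand. By our conventions, the new crossing
is therefore negative exactly when the pendant edge has height $1$, or the
loop has height $0$. In either case $h(T)-n_-$ is unchanged. Thus, as in
\cite{kk}, the first move preserves the numbers \eqref{eb}.

The second move adds two edges of different heights, either in parallel or in
series. One exact sequence covers both cases.

\begin{lemma}\label{lexact}
Let $K$ be generic, and let $e,g$ be edges of heights $0,1$ with the same head
and the same tail. Put $t=a_e/a_g$, so that $\xi_g=\xi_e/t$. Let $H$ be $K-e-g$
with the vertex weights $z\,t^{-\partial e}$. Then $H$ is generic, and
\[
0\longrightarrow C(H)\xrightarrow{\ \cdot\,\ph(\xi_e,t)\ }C(K-g)
\xrightarrow{\ \rho_g\ }C(K/g)\longrightarrow0
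\]
is an exact sequence of complexes.
\end{lemma}

\begin{proof}
The independent weights of $K-e-g$ are algebraically independent over
$\F_2(t)$, so $H$ is generic. Up to a non-zero constant, $\ph(\xi_e,t)$ equals
$(1+\xi_g)/(1+\xi_e)$. Multiplication by it produces the required denominator
and multipliers, commutes with restrictions, and is injective by \eqref{enz}.
Its image consists of the functions whose numerator is divisible by $1+\xi_g$,
and these form the kernel of $\rho_g$. Sorting the spanning trees of $K-g$ by
whether they contain $e$ gives $\dim C(K-g)=\dim C(H)+\dim C(K/g)$. Hence
$\rho_g$ is onto.
\end{proof}

\begin{proposition}\label{pr2}
Let $G$ be generic, and let $e,f$ be edges of heights $0,1$.
\begin{enumerate}
\item[(a)] Suppose that $e,f$ are parallel, with $\xi_f=\xi_e/t$. Give $G-e-f$
the vertex weights $z\,t^{-\partial e}$. Then multiplication by $\ph(\xi_e,t)$
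is a quasi-isomorphism $C(G-e-f)\to C(G)$. Hence $b^j(G)=b^j(G-e-f)$.
\item[(b)] Suppose that $e,f$ are the only edges at a vertex $v$, and run to
$v$ from vertices $v_1,v_2\ne v$. Put $t=z_v$. Let $K$ be $G/f$ with a new edge
$g$ of height $1$ from $v_1$ to $v_2$, where $\xi_g=\xi_e/(t\xi_f)$. Then, in
terms of \eqref{econe},
\[
(0,\rho_g):C(G)\to C(K/g)[-1]
\]
is a quasi-isomorphism. Hence $b^j(G)=b^{j-1}(G/e/f)$ if $v_1\neq v_2$, and
$C(G)$ is acyclic if $v_1=v_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $C(G)$ is the cone of $\rho_f:C(G-f)\to C(G/f)$.

(a) Here $\rho_f$ is the surjection of Lemma \ref{lexact}, so its kernel maps
quasi-isomorphically to the cone.

(b) The graph $K$ is generic, because $t$ is transcendental over the field
generated by the weights of $G/f$. Apply Lemma \ref{lexact} to $K$. We have
$K-g=G/f$, and $H$ is $G$ with $v$ deleted and the weight of $v_1$ multiplied
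by $t$. In $G-f$ the edge $e$ is pendant, so multiplication by $\ph(\xi_e,t)$
is an isomorphism $C(H)\to C(G-f)$, taking $\omega_T$ to $\omega_{T+e}$. It
identifies $\rho_f$ with the injection of Lemma \ref{lexact}. The cone
therefore maps quasi-isomorphically to the shifted cokernel $C(K/g)[-1]$. If
$v_1\ne v_2$, the underlying graph of $K/g$ is $G/e/f$ with an extra loop. If
$v_1=v_2$, then $g$ is a loop and $C(K/g)=0$.
\end{proof}

\section{Reidemeister 3}\label{sr3}

On the black graph, the third move replaces a star by a triangle (Figure
\ref{fstar}).

\begin{proposition}\label{pr3}
Let $e_1,e_2,e_3$ be the only edges at a vertex $v$ of $G$, running to $v$ from
vertices $v_1,v_2,v_3\neq v$ which need not be distinct. Form $G'$ by deleting
$v$ and replacing each $e_i$ by an edge of height $1-h(e_i)$ between $v_k$ and
$v_l$, where $\{i,k,l\}=\{1,2,3\}$. If the $e_i$ have heights $0,0,1$, then
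$b^j(G)=b^j(G')$. If they have heights $1,1,0$, then $b^j(G)=b^{j-1}(G')$.
\end{proposition}

\begin{figure}[ht]
\begin{tikzpicture}[line width=1pt]
\draw[dashed] (0,1.4)--(0,0);
\draw[dashed] (-1.3,-.8)--(0,0);
\draw (1.3,-.8)--(0,0);
\fill (0,0) circle (2pt) (0,1.4) circle (2pt)
      (-1.3,-.8) circle (2pt) (1.3,-.8) circle (2pt);
\node[below] at (0,-.05) {$v$};
\node[above] at (0,1.4) {$v_1$};
\node[left] at (-1.3,-.8) {$v_2$};
\node[right] at (1.3,-.8) {$v_3$};
\node[right] at (0,.75) {$e_1$};
\node at (-.85,-.15) {$e_2$};
\node at (.85,-.15) {$e_3$};
\node at (0,-1.7) {$G$};

\draw[dashed] (4.7,-.8)--(6,1.4);
\draw (7.3,-.8)--(6,1.4);
\draw (4.7,-.8)--(7.3,-.8);
\fill (6,1.4) circle (2pt) (4.7,-.8) circle (2pt) (7.3,-.8) circle (2pt);
\node[above] at (6,1.4) {$v_1$};
\node[left] at (4.7,-.8) {$v_2$};
\node[right] at (7.3,-.8) {$v_3$};
\node[left] at (5.3,.4) {$e_2$};
\node[right] at (6.7,.4) {$e_3$};
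\node[below] at (6,-.8) {$g$};
\node at (6,-1.7) {$G'=(G+g)/e_1$};
\end{tikzpicture}
\caption{Dashed edges have height $0$, solid edges height $1$.}\label{fstar}
\end{figure}

\begin{proof}
Since $G'$ has one vertex fewer than $G$, Lemma \ref{lmirror} reduces the
second case to the first. So let the heights be $0,0,1$, and let $G$ be
generic. Put
\[
t=z_v,\qquad\xi_i=\xi_{e_i},\qquad\eta=\xi_2/\xi_1,\qquad\zeta=\xi_1/\xi_3 .
\]
The functions $\eta,\zeta$ do not involve $x_v$. Add to $G$ an edge $g$ of
height $1$ from $v_2$ to $v_3$, with $\xi_g=\eta\zeta/t$. The edge weights of
$G+g$ are algebraically independent, so $G+g$ is admissible. We have
$G'=(G+g)/e_1$. The resulting weights on $G'$ are generic, because $t$ is
transcendental over the field generated by the weights of $G/e_1=G'-g$.

Whenever we contract one of the $e_i$, we eliminate $x_v$. Thus $e_1,e_2$ have
the functions $\zeta,\eta\zeta$ in $G/e_3$, while $e_2,e_3$ have the functions
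$\eta,\zeta^{-1}$ in $G'$. By \eqref{econe},
\begin{align*}
C(G)&=C(G-e_3)\oplus C(G/e_3)[-1],\\
C(G')&=C(G/e_1)\oplus C(G'/g)[-1].
\end{align*}
Define $\kappa:C(G)\to C(G'/g)[-1]$ to be zero on $C(G-e_3)$, and
\[
\kappa\omega=\frac{\omega}{\ph(\zeta,t)}\bigg|_{\eta\zeta=t}
\qquad\text{for }\omega\in C(G/e_3).
\]
On the locus $\eta\zeta=t$ we have
\begin{equation}\label{erecip}
\frac1{\ph(\zeta,t)}=\frac{(1+t)(1+\zeta)}{\zeta\,(1+\eta)}
=\frac{(1+t)^2}{t}\,\ph(\eta,t).
\end{equation}
So the division replaces the factor $1+\zeta$ in the denominator of $\omega$ by
$1+\eta$, and moves the multiplier $t$ from $v_3$ to $v_1$. The factor
$1+\eta\zeta$ becomes a constant. Hence $\kappa\omega$ does lie in $C(G'/g)$.

We claim that $\Phi=(r_{e_1},\kappa):C(G)\to C(G')$ is a chain map. We know
that $r_{e_1}$ is a chain map, and $\kappa$ commutes with the restrictions
along the edges of $G$ not meeting $v$. What remains is the identity
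\begin{equation}\label{echain}
\kappa\rho_{e_3}+\rho_{e_3}\kappa=\rho_g\,r_{e_1}.
\end{equation}
For $\omega\in C(G/e_3)$, the left side is $\rho_{e_3}\kappa\omega$. Since
$(1+\zeta)\ph(\zeta,t)=1$ at $\zeta=1$, both sides are the restriction of
$(1+\zeta)\omega$ to the locus $\zeta=1$, $\eta\zeta=t$.

For $\omega$ in a summand of $C(G-e_3)$, expand in partial fractions with
respect to $x_v$:
\begin{equation}\label{epf}
\omega=(r_{e_1}\omega)\,\ph(\xi_1,t)+(r_{e_2}\omega)\,\ph(\xi_2,t).
\end{equation}
Indeed, the poles $\xi_1=1$ and $\xi_2=1$ are distinct by \eqref{enz}, so the
difference of the two sides has no pole on the projective $x_v$-line and is
independent of $x_v$. By \eqref{emult} with $U=\{v\}$ it equals $t$ times
itself, so it is zero. Now restrict \eqref{epf} to $\xi_3=1$, $\eta\zeta=t$.
Each term can be restricted, because $G+g$ is admissible. On this locus
$\xi_1=\zeta$ and $\xi_2=t$. Since $\ph(t,t)=0$, we get
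$\kappa\rho_{e_3}\omega=\rho_gr_{e_1}\omega$. This proves \eqref{echain}.

By \eqref{econe} and \eqref{edel}, we now have a map of short exact sequences
of complexes
\[
\begin{CD}
C(G-e_1)@>>>C(G)@>{r_{e_1}}>>C(G/e_1)\\
@V{\kappa}VV @V{\Phi}VV @|\\
C(G'/g)[-1]@>>>C(G')@>>>C(G/e_1).
\end{CD}
\]
The edges $e_2,e_3$ are in series in $G-e_1$. If $v_2=v_3$, then $C(G-e_1)$ is
acyclic by Proposition \ref{pr2}(b), and $C(G'/g)=0$. If $v_2\neq v_3$, the
same edges are parallel in $G'/g$, with the functions $\eta$ and $\eta/t$. By
\eqref{erecip}, the left vertical map is then a non-zero multiple of
\[
C(G-e_1)\xrightarrow{\ (0,\rho_g)\ }C(M)[-1]
\xrightarrow{\ \cdot\,\ph(\eta,t)\ }C(G'/g)[-1].
\]
Here $M$ is obtained from $G+g$ by deleting $v$, contracting $g$, and
multiplying the weight of the merged vertex by $t$. The two arrows are the
quasi-isomorphisms of Proposition \ref{pr2}(b) and (a). In both cases, $\Phi$
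is a quasi-isomorphism by the five lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
We have already shown that $\Psi^2=0$ and that the choice of $F,u_w,z_v$ is
irrelevant. For any colored projection $\md$, let $d^i(\md)$ be the number
\eqref{eb} if $\md$ is connected, and $0$ otherwise. Put the point at infinity
in a white face. By Reidemeister's theorem, any two plane projections of $L$
are related by plane isotopies and the three moves, and we keep the unbounded
face white throughout. It therefore suffices to show that each move preserves
$d^i$; this also covers a change of coloring. The first and third moves
preserve connectedness, and the first was treated in Section \ref{sr2}.

Let $\md'$ arise from $\md$ by a second move which removes a bigon. If $\md$ is
disconnected, so is $\md'$. Assume that $\md$ is connected, and put $G=B(\md)$.
The two crossings have opposite signs, and their edges $e,f$ have different
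heights. The move joins by a band the two faces lying opposite the bigon at
its corners.

If these faces are distinct, all faces of $\md'$ are discs, so $\md'$ is
connected. For a white bigon, $B(\md')=G-e-f$ and $s(\md')=s(\md)$ by
\eqref{edeg}. For a black bigon, $B(\md')=G/e/f$ and $s(\md')=s(\md)+1$. In
both cases $d^i(\md)=d^i(\md')$ by Proposition \ref{pr2}.

If the two faces coincide, draw a simple closed curve through this face, the
two crossings and the bigon. It separates $\md'$, so we must show that $C(G)$
is acyclic. For a white bigon the curve also separates $G-e-f$, and we apply
Proposition \ref{pr2}(a). For a black bigon we are in the case $v_1=v_2$ of
Proposition \ref{pr2}(b).

In a third move between connected projections, the triangular face is black in
one projection $\md$ and white in the other, $\md'$. Their black graphs are
related as in Proposition \ref{pr3}. The three heights are not all equal,
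because one strand passes over both of the others. The number $n_-$ is
unchanged, so $s(\md')=s(\md)$ for heights $0,0,1$ and $s(\md')=s(\md)+1$ for
heights $1,1,0$. Again $d^i(\md)=d^i(\md')$.

Thus $d^i$ is an invariant of oriented links. It vanishes for a split link,
which has a disconnected projection. The orientation enters only through
$n_-$, and reversing a knot does not change $n_-$.
\end{proof}

\section{A remark on computations}\label{scomp}

The many variables required by \eqref{ec} make BOS cohomology hard to compute
\cite{ek}. It is asked in \cite[Section 3]{kk} whether this condition can be
relaxed, and shown there that special weights give upper bounds for the ranks.
Proposition \ref{pmodel} lets us move the weights, in analogy with Jaeger's
sliding of markings \cite{jae}.

\begin{proposition}\label{pspecial}
Let $G=B(\md)$, where $\md$ is a connected projection of a link $L$ with
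$\det(L)\ne0$. Then $\dim H^j(C(G))=b^j(G)$ for all admissible weights in any
field of characteristic $2$.
\end{proposition}

\begin{proof}
Orient the edges, and put $\epsilon_e=(-1)^{h(e)}$. Adjoin an indeterminate
$t_e$ to the field, and replace $a_e$ by $t_e^{\epsilon_e}a_e$ and $z$ by
$z\,t_e^{\partial e}$. The new weights are admissible, and the ranks of the
cohomology do not change. Indeed, if $h(e)=0$, multiplication by
$(1+\xi_e)/(1+t_e\xi_e)$ is an isomorphism from the old complex to the new
one. The case $h(e)=1$ follows by Lemma \ref{lmirror}.

Do this for every edge in turn. Let $\partial:\Z^E\to\Z^V$ be the boundary map,
$\delta$ its transpose, and $\epsilon$ the diagonal matrix of the $\epsilon_e$.
Fix a vertex $v_0$. For a cycle $c\in\Z^E$ and for $y\in\Z^V$ with $y_{v_0}=0$,
the element $a(c)\prod z_v^{y_v}$ is now a non-zero constant times the monomial
in the $t_e$ with exponent vector $\epsilon c+\delta y$. If this vector is zero,
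then $\partial\epsilon\delta y=0$. Deleting the row and column of $v_0$ from
$\partial\epsilon\delta$ gives, up to sign, a Goeritz matrix of $L$, whose
determinant is $\pm\det(L)$ \cite[Chapter 9]{lic}. Hence $y=0$ and $c=0$. So
the new $z_v$ and $u_w=a(\partial w)$ satisfy \eqref{ec}, and \eqref{eb}
applies.
\end{proof}

For example, number the edges and give the $k$-th one the weight $\tau^{2^k}$.
Give one vertex the weight $\tau^{1-|V|}$ and all others the weight $\tau$.
These weights are admissible, so they compute the BOS cohomology of every knot
over the field $\F_2(\tau)$.

\begin{thebibliography}{99}

\bibitem{bl} J.~A.~Baldwin, A.~S.~Levine: A combinatorial spanning tree model
for knot Floer homology, \emph{Adv. Math.} 231 (2012) 1886--1939.

\bibitem{bos} J.~A.~Baldwin, P.~Ozsv\'ath, Z.~Szab\'o: Heegaard Floer homology
of double-covers, Kauffman states, and Novikov rings, preprint, as cited in
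\cite{kk}.

\bibitem{bn} D.~Bar-Natan: Khovanov's homology for tangles and cobordisms,
\emph{Geom. Topol.} 9 (2005) 1443--1499.

\bibitem{ek} E.~Elmanto, I.~Kriz: Some nontrivial examples of the
Baldwin--Ozsv\'ath--Szab\'o twisted spectral sequence and Heegaard--Floer
homology of branched double covers, \emph{New York J. Math.} 22 (2016)
363--378.

\bibitem{frv} G.~Felder, R.~Rim\'anyi, A.~Varchenko:
Poincar\'e--Birkhoff--Witt expansions of the canonical elliptic differential
form, \emph{Contemp. Math.} 433 (2007) 191--208.

\bibitem{jae} T.~C.~Jaeger: A remark on Roberts' totally twisted Khovanov
homology, arXiv:1109.1805.

\bibitem{kau} L.~H.~Kauffman: State models and the Jones polynomial,
\emph{Topology} 26 (1987) 395--407.

\bibitem{kh} M.~Khovanov: A categorification of the Jones polynomial,
\emph{Duke Math. J.} 101 (2000) 359--426.

\bibitem{kk} D.~Kriz, I.~Kriz: A spanning tree cohomology theory for links,
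\emph{Adv. Math.} 255 (2014) 414--454; arXiv:1109.0064.

\bibitem{lv} A.~Levin, A.~Varchenko: Cohomology of the complement to an
elliptic arrangement, arXiv:1106.5735.

\bibitem{lic} W.~B.~R.~Lickorish: \emph{An introduction to knot theory},
Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem{os} P.~Ozsv\'ath, Z.~Szab\'o: On the Heegaard Floer homology of
branched double-covers, \emph{Adv. Math.} 194 (2005) 1--33.

\bibitem{rob} L.~Roberts: Totally twisted Khovanov homology,
\emph{Geom. Topol.} 19 (2015) 1--59.

\end{thebibliography}
\end{document}
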